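\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathbb M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\di}{div}

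\begin{document}

\title{A short proof of weak-strong uniqueness for the fluid-rigid body
problem with slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body moves in a container of viscous incompressible fluid, with
Navier's slip law on the surface of the body. Chemetov, Ne\v casov\'a and
Muha showed that a weak solution obeying the energy inequality agrees with
the strong solution for as long as the latter exists. We give a short proof of
this theorem in two and three dimensions. The two configurations are related
by one explicit formula, the equations are never rewritten in new
coordinates, and no estimate involves the pressure or second derivatives of
the velocity.
\end{abstract}

\section{Introduction}

A solid carried by a viscous fluid is modelled by the Navier-Stokes equations
together with Newton's laws. The region filled by the fluid is one of the
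unknowns, so two solutions with the same data need not be defined on the same
set. This is the main obstacle to proving uniqueness.

If the fluid adheres to the solid, weak solutions in the plane are unique
before any collision, as was shown by Glass and Sueur \cite{GS}. Adherence,
however, can prevent a smooth body from ever reaching a wall \cite{Hil},
which is one reason to study Navier's slip condition. For this condition
G\'erard-Varet and Hillairet \cite{GH} constructed weak solutions up to
collision. We consider the mixed case, with slip on the body and adherence on
the container. Here weak solutions exist globally \cite{CN} and strong
solutions exist locally in time \cite{ACMN}. Chemetov, Ne\v casov\'a and Muha
\cite[Theorem 3.1]{CNM} proved that the two coincide. Later work treats planar
weak solutions with slip \cite{Br}, the Prodi-Serrin class \cite{MNR}, and
compressible or inviscid fluids \cite{KNP,CKNRT,LW}.

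The proof in \cite{CNM} builds a volume preserving map between the two fluid
domains from the flows of two solenoidal fields, following Inoue and Wakimoto
\cite{IW}. It then rewrites the Navier-Stokes equations, the slip condition and
Newton's laws in the new coordinates. The additional terms, which contain the
metric tensor and the Christoffel symbols, are bounded by means of the $H^2$
norm of the velocity and the $H^1$ norm of the pressure. The later papers
\cite{MNR,KNP,CKNRT,LW} also pass through a transformed system.

Our aim is to remove this step. We write the whole coupled system as a single
variational identity, and test it \emph{on the domain of the strong solution}
with the pull-back of the difference of the velocities. Only first derivatives
then have to be compared, and the chain rule does this. Moreover, volume need
not be preserved. If $\Phi$ is the isometry taking one body to the other and
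$\chi$ is a cut-off function, the map
\[
\bX=\id+\chi\,(\Phi-\id)
\]
is sufficient, so there is no flow to construct or to estimate. Apart from
calculus, we use only the inequalities of Korn, Sobolev and Gronwall.

The ingredients have precedents. The energy argument is that of Leray and
Serrin \cite{Se}. Controlling the distance between the domains by the
difference of the body velocities comes from \cite{GS,CNM}. For elastic beams
and plates, Guidoboni, Guidorzi and Padula \cite{GGP} and Schwarzacher and
Sroczinski \cite{SS} avoid the pressure by carrying each velocity to the other
domain with a map that preserves solenoidality. This is the closest antecedent
of our argument, and we borrow it in the form of the classical Piola
transform. The mollification in time needed in \cite{SS} does not occur here.
Cut-off perturbations of the identity are standard in free boundary problems,
see \cite{Ha}. What is new is the combination of these devices into a short
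and complete proof for the rigid body with slip.

\section{Preliminaries}

Let $\Omega$ and $S_0$ be bounded domains of class $C^2$ in $\R^N$, $N=2$ or
$3$, with $\overline{S_0}\subset\Omega$. The motion of the body is a family of
isometries
\[
\bB(t,\by)=\bq(t)+\mathbb Q(t)(\by-\bq(0)),\qquad
\mathbb Q(t)\in SO(N),\quad \mathbb Q(0)=\I,
\]
where $\bq$ and $\mathbb Q$ are absolutely continuous and $\bq$ is the centre
of mass. The body occupies $S(t)=\bB(t,S_0)\subset\Omega$ and the fluid
occupies $F(t)=\Omega\setminus\overline{S(t)}$. The rigid velocity
$\bu_s=\ba+\bom\times(\bx-\bq)$ is defined on all of $\R^N$ by
\begin{equation}\label{kin}
\partial_t\bB=\bu_s\circ\bB .
\end{equation}
Compositions and inverses are taken in the space variable at fixed time. For
$N=2$ the cross product has its usual planar meaning.

The density is $\varrho=\varrho_0\circ\bB^{-1}$, where $\varrho_0=1$ outside
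$S_0$ and $\varrho_0$ lies between two positive constants in $S_0$. The weak
formulation of \cite{CNM} is the case $\varrho_0\equiv1$. The mass $m$ and the
inertia tensor $\mathbb J$ satisfy
\begin{equation}\label{mom}
m\ba=\int_{S(t)}\varrho\,\bu_s\,d\bx,\qquad
\mathbb J\bom=\int_{S(t)}\varrho\,(\bx-\bq)\times\bu_s\,d\bx .
\end{equation}

We regard the velocity $\bu$ as one field on $\Omega$, equal to $\bu_s$ in the
body. For such a field $\bz$, the symbols $\partial_t\bz$, $\nabla\bz$ and
$\D\bz=\frac12(\nabla\bz+\nabla\bz^T)$ denote derivatives \emph{taken
separately in the fluid and in the body}. We write $\bz_f$, $\bz_s$ for the
traces on $\partial S(t)$ from these two sides, and $[\bz]=\bz_f-\bz_s$. Let
$\bn$ be the unit normal pointing into the body, let $\mu,\beta>0$, and put
$\T=-p\I+2\mu\D\bu$. The problem is
\begin{gather}
\partial_t\bu+\bu\cdot\nabla\bu=\di\T,\qquad \di\bu=0
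\qquad\text{in }F(t),\label{NS}\\
m\ba'=-\int_{\partial S(t)}\T\bn\,d\gamma,\qquad
(\mathbb J\bom)'=-\int_{\partial S(t)}(\bx-\bq)\times\T\bn\,d\gamma,
\label{Newton}\\
[\bu]\cdot\bn=0,\qquad (\T\bn+\beta[\bu])\cdot\boldsymbol\tau=0
\qquad\text{on }\partial S(t),\label{slip}\\
\bu=0\quad\text{on }\partial\Omega,\qquad \bu(0)=\bu_0\quad\text{in }\Omega,
\label{IC}
\end{gather}
where $\boldsymbol\tau$ is any tangent vector.

Let $S\subset\Omega$ be a position of the body. As in \cite{CN,CNM}, $KB(S)$
is the space of fields $\bz$ of bounded deformation in $\Omega$ which vanish
on $\partial\Omega$, are solenoidal in $\mathcal D'(\Omega)$, are rigid in
$S$, and satisfy $\D\bz\in L^2(\Omega\setminus\overline S)$. Our computations
involve only positions with $\overline S\subset\Omega$. By Korn's theorem,
$KB(S)$ is then simply
\[
\{\bz\in H^1(\Omega\setminus\partial S):\ \bz|_{\partial\Omega}=0,\quad
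\bz\text{ is rigid in }S,\quad \di\bz=0\text{ in }\mathcal D'(\Omega)\},
\]
and the last condition implies $[\bz]\cdot\bn=0$. We write $\|\cdot\|$ for the
norm of $L^2(\Omega)$ and $\|\cdot\|_{H^1}$ for that of
$H^1(\Omega\setminus\partial S)$. Korn's second inequality, the embedding
$H^1\subset L^6$ and H\"older's inequality give, for $\bz\in KB(S)$,
\begin{equation}\label{Korn}
\|\bz\|_{H^1}\le C(\|\D\bz\|+\|\bz\|),\qquad
\|\bz\|_{L^4}\le C\|\bz\|^{1/4}\|\bz\|_{H^1}^{3/4}.
\end{equation}
The constant does not depend on the position $S$. Indeed, after extending
$\bz$ by zero and applying an isometry, these are inequalities on the fixed
sets $S_0$ and $K\setminus\overline{S_0}$, where $K$ is a large ball.

To a motion $\bB$ we attach, at each time, the forms
\begin{align*}
\langle\bv,\bz\rangle&=\int_\Omega\varrho\,\bv\cdot\bz\,d\bx,\\
\cV(\bv,\bz)&=2\mu\int_{F(t)}\D\bv:\D\bz\,d\bx
+\beta\int_{\partial S(t)}[\bv]\cdot[\bz]\,d\gamma,\\
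\cR(\bv;\bz)&=\langle\partial_t\bv+\bv\cdot\nabla\bv,\bz\rangle+\cV(\bv,\bz).
\end{align*}
The initial energy is $E_0=\frac12\int_\Omega\varrho_0|\bu_0|^2d\bx$.

\begin{definition}\label{defweak}
A weak solution on $(0,T)$ consists of a motion $\bB$ and a field
$\bu\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;KB(S(t)))$, equal to $\bu_s$ in
$S(t)$, with the following two properties.

1) Whenever $\bpsi\in L^{2(N-1)}(0,T;KB(S(t)))$,
$\partial_t\bpsi\in L^2(0,T;L^2(\Omega))$ and $\bpsi(T)=0$,
\begin{equation}\label{weak}
\int_0^T\big\{\langle\bu,\partial_t\bpsi+\bu\cdot\nabla\bpsi\rangle
-\cV(\bu,\bpsi)\big\}\,dt=-\int_\Omega\varrho_0\,\bu_0\cdot\bpsi(0)\,d\bx .
\end{equation}

2) For a.e. $t\in(0,T)$,
\begin{equation}\label{energy}
\tfrac12\langle\bu,\bu\rangle(t)+\int_0^t\cV(\bu,\bu)\,dr\le E_0 .
\end{equation}
\end{definition}

This is the class treated in \cite{CNM}. There \eqref{energy} is stated with
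the existence theorem rather than in the definition, and it is invoked in the
uniqueness proof (at the end of the proof of Lemma 3.4). The motion of a weak
solution is Lipschitz in time, because
$\|\partial_t\bB\|_{L^2(S_0)}\le\|\bu\|$ by \eqref{kin} and all norms on the
space of affine maps are equivalent.

\begin{definition}\label{defstrong}
A strong solution on $[0,T_0)$ is a solution of \eqref{NS}--\eqref{IC} with
$\overline{S(t)}\subset\Omega$ for $t<T_0$ such that, for every $T<T_0$,
\begin{gather*}
\bu\in L^2(0,T;H^2(F(t)))\cap L^\infty(0,T;H^1(F(t))),\qquad
\partial_t\bu\in L^2(0,T;L^2(F(t))),\\
p\in L^2(0,T;H^1(F(t))),\qquad \ba,\bom\in H^1(0,T).
\end{gather*}
\end{definition}

For orientation we recall the existence results. Our proof does not use them.

\begin{teo}[\cite{CN}; {\cite[Theorem 2.1]{ACMN}}]
Let $\varrho_0\equiv1$ and $\bu_0\in KB(S_0)$. Then there is a weak solution on
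every interval $(0,T)$, and there is a strong solution on some interval
$[0,T_0)$ with $T_0>0$.
\end{teo}

We also need Reynolds' transport formula for fields of limited smoothness. Let
$\bB$ be Lipschitz in time, with $\overline{S(t)}\subset\Omega$ on $[0,T]$. We
call a field $\bU$ \emph{regular for} $\bB$ if $\bU(t)\in KB(S(t))$ for a.e.
$t$ and
\begin{equation}\label{reg}
\int_0^T\big(\|\partial_t\bU\|^2+\|\bU\|_{H^1}^4\big)\,dt<\infty .
\end{equation}
A strong solution is regular for its own motion when $T<T_0$.

\begin{lemma}\label{Rey}
Let $\bU$ be regular for $\bB$, and let $\bu\in L^2(0,T;KB(S(t)))$ be equal to
$\bu_s$ in $S(t)$. Then $\bU\in C([0,T];L^2(\Omega))$ and
\[
\tfrac12\langle\bU,\bU\rangle(t)=\tfrac12\langle\bU,\bU\rangle(0)
+\int_0^t\langle\bU,\partial_t\bU+\bu\cdot\nabla\bU\rangle\,dr .
\]
\end{lemma}

\begin{proof}
Extend $\bU$ by zero outside $\Omega$. The field $\bU\circ\bB$ is of class
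$H^1$ in $(t,\by)$ on both sides of the fixed interface $\partial S_0$. Hence
it belongs to $H^1(0,T;L^2(\R^N))$, with derivative
$(\partial_t\bU+\bu_s\cdot\nabla\bU)\circ\bB$. This gives the continuity.
Since $\langle\bU,\bU\rangle=\int_{\R^N}\varrho_0|\bU\circ\bB|^2d\by$, it also
gives the formula with $\bu_s$ in place of $\bu$. Finally,
\[
\int_{F(t)}(\bu-\bu_s)\cdot\nabla|\bU|^2\,d\bx=0,
\]
because $\bu-\bu_s$ is solenoidal and tangent to $\partial S(t)$, while
$\bU=0$ on $\partial\Omega$.
\end{proof}

\section{Weak-strong uniqueness}

Let $(\bB_1,\bu_1)$ be a weak solution on $(0,T)$ and $(\bB_2,\bu_2)$ a strong
solution on $[0,T_0)$, with the same data. The indices $1$ and $2$ mark the
sets, densities and forms attached to the two motions.

\begin{teo}\label{main}
Let $T_*=\min\{T,T_0\}$. Then $\bB_1=\bB_2$ on $[0,T_*)$, and
\[
(\bu_1,\ba_1,\bom_1)=(\bu_2,\ba_2,\bom_2)\qquad\text{a.e. on }(0,T_*).
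\]
\end{teo}

We first carry $\bu_2$ to the configuration of the weak solution. Let
$t_0\in[0,T_*]$ be the largest time such that the two solutions coincide on
$(0,t_0)$; possibly $t_0=0$. We suppose that $t_0<T_*$ and seek a
contradiction. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open set
$O\supset\overline{S_2(t_0)}$, and put
\begin{equation}\label{X}
\Phi=\bB_1\circ\bB_2^{-1},\qquad
\bX(t,\bx)=\bx+\chi(\bx)\big(\Phi(t,\bx)-\bx\big).
\end{equation}
For $t\le t_0$ we have $\bX=\Phi=\id$. By continuity there is
$t_1\in(t_0,T_*)$ such that, for $t_0\le t\le t_1$, we have
$\overline{S_2(t)}\subset O$ and $|\nabla\bX-\I|\le\frac12$ on $\R^N$ in the
operator norm.

From now on $t\in[0,t_1]$, and the constants $C$ may depend on the two
solutions, on $\chi$ and on $t_1$, but not on $t$. Since $\bX-\id$ is a
contraction, $\bX$ is a smooth diffeomorphism of $\R^N$. It is the identity
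outside the support of $\chi$, so it maps $\Omega$ onto $\Omega$. It equals
the isometry $\Phi$ near $\overline{S_2(t)}$, so it maps $S_2(t)$ onto
$S_1(t)$, and $\varrho_1\circ\bX=\varrho_2$. In particular
$\overline{S_1(t)}\subset\Omega$: the weak solution has no collision on
$[0,t_1]$.

Define the Piola transform $\cP$ and the fields $\bU$, $\bw$ by
\[
j=\det\nabla\bX,\qquad (\cP\bz)\circ\bX=\frac1j(\nabla\bX)\bz,\qquad
\bU=\cP\bu_2,\qquad \bw=\bu_1-\bU .
\]
Fix a norm $|\cdot|$ on the space of affine maps and set
\[
\delta(t)=|\Phi(t)-\id|+|\partial_t\Phi(t)|.
\]
Both motions are Lipschitz in time, so $\delta\in L^\infty(0,t_1)$. The first
lemma is an application of the chain rule, written out in the Appendix.

\begin{lemma}\label{Piola}
The map $\cP$ is an isomorphism of $KB(S_2(t))$ onto $KB(S_1(t))$ for the
$H^1$ norms, uniformly in $t$. The field $\bU$ is regular for $\bB_1$, and
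$\bU(0)=\bu_0$. For $\bz\in KB(S_2(t))$ we have, almost everywhere,
\begin{equation}\label{point}
\begin{gathered}
|j-1|\le C\delta,\qquad |(\cP\bz)\circ\bX-\bz|\le C\delta|\bz|,\\
|(\nabla\cP\bz)\circ\bX-\nabla\bz|\le C\delta(|\bz|+|\nabla\bz|),\\
|(\partial_t\bU)\circ\bX-\partial_t\bu_2|
\le C\delta(|\partial_t\bu_2|+|\bu_2|+|\nabla\bu_2|).
\end{gathered}
\end{equation}
\end{lemma}

The equations of the strong solution enter only through the principle of
virtual work, stated on its own domain.

\begin{lemma}\label{work}
For a.e. $t$ we have $\cR_2(\bu_2;\bz)=0$ for all $\bz\in KB(S_2(t))$.
\end{lemma}

\begin{proof}
We omit the index $2$ and write $\dot\bu=\partial_t\bu+\bu\cdot\nabla\bu$.
Green's formula and \eqref{NS} give
\[
\int_F\dot\bu\cdot\bz\,d\bx+2\mu\int_F\D\bu:\D\bz\,d\bx
=\int_{\partial S}\T\bn\cdot\bz_f\,d\gamma .
\]
In the body, $\dot\bu$ is the acceleration of the material points.
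Differentiating \eqref{mom}, we see that the left-hand sides in \eqref{Newton}
are $\int_S\varrho\dot\bu\,d\bx$ and
$\int_S\varrho(\bx-\bq)\times\dot\bu\,d\bx$. As $\bz$ is rigid in $S$, it
follows that
\[
\int_S\varrho\,\dot\bu\cdot\bz\,d\bx=-\int_{\partial S}\T\bn\cdot\bz_s\,d\gamma .
\]
Add the two identities. The jump $[\bz]$ is tangential, so
$\T\bn\cdot[\bz]=-\beta[\bu]\cdot[\bz]$ by \eqref{slip}.
\end{proof}

The main estimate says that $\bU$ satisfies this identity, tested with $\bw$,
up to an error quadratic in $\bw$. Put
\[
\eta(t)=\|\bw(t)\|+\int_0^t\|\bw\|\,dr,\qquad
h(t)=1+\|\partial_t\bu_2(t)\|+\|\bu_2(t)\|_{H^1}^2 ,
\]
so that $\eta\in L^\infty(0,t_1)$ and $h\in L^2(0,t_1)$.

\begin{lemma}\label{key}
For a.e. $t\in(0,t_1)$,
\[
\delta\le C\eta\qquad\text{and}\qquad
|\cR_1(\bU;\bw)|\le Ch\,\eta\,\|\bw\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Differentiate $\Phi\circ\bB_2=\bB_1$ in time. By \eqref{kin},
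$\partial_t\Phi+(\nabla\Phi)\bu_2=\bu_1\circ\Phi$ in $S_2(t)$. In this set
$(\nabla\Phi)\bu_2=\bU\circ\Phi$, and therefore
\[
\partial_t\Phi=\bw\circ\Phi\qquad\text{in }S_2(t).
\]
Thus the affine map $(\partial_t\Phi)\circ\bB_2$ has norm at most $\|\bw\|$ in
$L^2(S_0)$. Since $|\bB_2^{-1}|$ is bounded, $|\partial_t\Phi|\le C\|\bw\|$.
Together with $\Phi(0)=\id$ this gives $\delta\le C\eta$.

Now let $\bz=\cP^{-1}\bw\in KB(S_2(t))$. By Lemma \ref{work},
\[
\cR_1(\bU;\bw)=\cR_1(\cP\bu_2;\cP\bz)-\cR_2(\bu_2;\bz).
\]
Near $\partial S_2(t)$ the map $\bX$ is the isometry $\Phi$. Hence
$[\bU]\circ\Phi=(\nabla\Phi)[\bu_2]$ and $[\bw]\circ\Phi=(\nabla\Phi)[\bz]$,
and the two surface integrals cancel exactly. The volume part of
$\cR_1(\bU;\bw)$ equals
\[
\int_\Omega j\,\Big\{\varrho_2\,
\big((\partial_t\bU+\bU\cdot\nabla\bU)\cdot\bw\big)\circ\bX
+2\mu\,(\D\bU:\D\bw)\circ\bX\Big\}\,d\bx .
\]
Replace, one factor at a time, $j$ by $1$ and each factor built from $\bU$ or
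$\bw$ by the corresponding factor built from $\bu_2$ or $\bz$. The result is
the volume part of $\cR_2(\bu_2;\bz)$. By \eqref{point} and the boundedness of
$\delta$, the total error is at most
\[
C\delta\int_\Omega\Big\{|\partial_t\bu_2||\bz|
+(|\bu_2|+|\nabla\bu_2|)\big(|\bu_2||\bz|+|\bz|+|\nabla\bz|\big)\Big\}\,d\bx .
\]
By H\"older's inequality and $H^1\subset L^4$, this is bounded by
$C\delta h\|\bz\|_{H^1}\le Ch\eta\|\bw\|_{H^1}$.
\end{proof}

What remains is the classical argument for a fixed domain.

\begin{proof}[Proof of Theorem \ref{main}]
All forms below are attached to $\bB_1$, and
$\dot\bU=\partial_t\bU+\bu_1\cdot\nabla\bU$. Since $\bU$ is regular,
$\theta(t)\bU$ is admissible in \eqref{weak} for every
$\theta\in C_c^\infty([0,t_1))$. This gives the first of the following
identities, for a.e. $t\in(0,t_1)$, and Lemma \ref{Rey} gives the second:
\begin{align*}
\langle\bu_1,\bU\rangle(t)&=2E_0
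+\int_0^t\big\{\langle\bu_1,\dot\bU\rangle-\cV(\bu_1,\bU)\big\}\,dr,\\
\tfrac12\langle\bU,\bU\rangle(t)&=E_0+\int_0^t\langle\bU,\dot\bU\rangle\,dr .
\end{align*}
The integrals converge by \eqref{Korn} and \eqref{reg}. Add the second
identity to the energy inequality \eqref{energy} and subtract the first:
\[
\tfrac12\langle\bw,\bw\rangle(t)+\int_0^t\cV(\bu_1,\bw)\,dr
\le-\int_0^t\langle\dot\bU,\bw\rangle\,dr .
\]
With $\bu_1=\bU+\bw$ this becomes
\begin{equation}\label{rel}
\tfrac12\langle\bw,\bw\rangle(t)+\int_0^t\cV(\bw,\bw)\,dr
\le-\int_0^t\big\{\cR_1(\bU;\bw)+\langle\bw\cdot\nabla\bU,\bw\rangle\big\}\,dr .
\end{equation}
Lemma \ref{key} bounds the first term on the right. For the second,
Lemma \ref{Piola} and \eqref{Korn} give
\[
|\langle\bw\cdot\nabla\bU,\bw\rangle|\le C\|\nabla\bU\|\,\|\bw\|_{L^4}^2
\le C(h\eta)^{1/2}\|\bw\|_{H^1}^{3/2}.
\]
We apply Korn's inequality on the left of \eqref{rel}, and then Young's
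inequality:
\begin{align*}
\|\bw(t)\|^2+\int_0^t\|\bw\|_{H^1}^2\,dr
&\le C\int_0^t\Big\{\eta^2+h\eta\|\bw\|_{H^1}
+(h\eta)^{1/2}\|\bw\|_{H^1}^{3/2}\Big\}\,dr\\
&\le\int_0^t\|\bw\|_{H^1}^2\,dr+C\int_0^th^2\eta^2\,dr .
\end{align*}
Thus $\|\bw(t)\|^2\le C\int_0^th^2\eta^2\,dr$. The right-hand side is
nondecreasing in $t$, so also
\[
\eta(t)^2\le C\int_0^th^2\eta^2\,dr\qquad\text{for a.e. }t\in(0,t_1).
\]
Since $h^2$ is integrable, Gronwall's inequality gives $\eta=0$. Hence $\bw=0$
and, by Lemma \ref{key}, $\Phi=\bX=\id$. This means that $\bB_1=\bB_2$ and
$\bu_1=\bU=\bu_2$ on $(0,t_1)$, contrary to the choice of $t_0$. Therefore
$t_0=T_*$. The translational and angular velocities agree because the motions
do.
\end{proof}

\section{Appendix. Local transformation}

\begin{proof}[Proof of Lemma \ref{Piola}]
Write $\M=j^{-1}\nabla\bX$. Formula \eqref{X} shows that
\[
|\nabla\bX-\I|+|\nabla^2\bX|+|\partial_t\bX|+|\partial_t\nabla\bX|\le C\delta .
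\]
The quantities $j$, $\M$, $\nabla\bX$ and their inverses are smooth functions
of $\nabla\bX$ on the compact convex set $|\nabla\bX-\I|\le\frac12$, on which
$j>0$. They are therefore bounded and Lipschitz in $(t,\bx)$, and
\begin{equation}\label{coef}
|j-1|+|(\nabla\bX)^{-1}-\I|+|\M-\I|+|\nabla\M|+|\partial_t\M|\le C\delta .
\end{equation}

It follows from $\cP\bz=(\M\bz)\circ\bX^{-1}$ and
$\bz=\M^{-1}\big((\cP\bz)\circ\bX\big)$ that $\cP$ is an isomorphism of
$H^1(\Omega\setminus\partial S_2(t))$ onto
$H^1(\Omega\setminus\partial S_1(t))$, uniformly in $t$. Near $\partial\Omega$
it is the identity. In the body it is the push-forward by an isometry, so
$\cP\bz$ is rigid there exactly when $\bz$ is. For
$\varphi\in C_c^\infty(\Omega)$, a change of variables gives
\[
\int_\Omega\cP\bz\cdot\nabla\varphi\,d\bx
=\int_\Omega\big((\nabla\bX)\bz\big)\cdot\big((\nabla\varphi)\circ\bX\big)\,d\bx
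=\int_\Omega\bz\cdot\nabla(\varphi\circ\bX)\,d\bx ,
\]
so $\cP\bz$ is solenoidal in $\mathcal D'(\Omega)$ exactly when $\bz$ is.
Hence $\cP$ maps $KB(S_2(t))$ onto $KB(S_1(t))$.

The map $(t,\bx)\mapsto(t,\bX(t,\bx))$ is bi-Lipschitz and carries one moving
interface to the other. The chain rule for Sobolev functions therefore applies
on each side:
\begin{align*}
(\nabla\cP\bz)\circ\bX&=\nabla(\M\bz)\,(\nabla\bX)^{-1},\\
(\partial_t\bU)\circ\bX&=\partial_t(\M\bu_2)
-\big((\nabla\bU)\circ\bX\big)\,\partial_t\bX .
\end{align*}
With \eqref{coef} and $|\partial_t\bX|\le C\delta$, these formulas give
\eqref{point}. In particular $\bU$ inherits \eqref{reg} from $\bu_2$. Finally,
as $t\to0$ we have $\bu_2(t)\to\bu_0$ in $L^2(\Omega)$ and $\bX(t)\to\id$ in
$C^1$, whence $\bU(t)\to\bu_0$ in $L^2(\Omega)$.
\end{proof}

\end{document}
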